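\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\s}{\mathbf{s}}

\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Free symmetric algebras]{Free symmetric algebras in division rings of finite transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, Fornaroli and Gon\c{c}alves conjectured that a division ring with an involution of the first kind, finitely generated and infinite dimensional over its center, contains a free algebra on two symmetric generators. The conjecture is proved for all real, complex and $p$-adic division algebras whose subfields have finite transcendence degree. These include the division rings of fractions of all domains of finite Gelfand--Kirillov dimension over those fields. One step is a positive solution of the Kurosh problem for division rings with an involution of the first kind over number fields and over real, complex and $p$-adic function fields of any dimension.
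\end{abstract}

\maketitle

\section{Introduction}

Having found a free algebra in the division ring of fractions of the Weyl algebra \cite{ML83}, Makar-Limanov \cite{ML84C} predicted that there is one in every finitely generated division algebra of infinite dimension over its center. This has been confirmed for many division rings built from groups, Lie algebras and Ore extensions (see, e.g., \cite{BR12,BG16} and their references). An algebraic division ring has no free subalgebra, so the prediction includes a positive answer to the Kurosh problem. Counterexamples to the latter, with countable center, have recently been announced \cite{O26,K26}, so some restriction is to be expected.

Much less is known when no construction of the division ring is given. The closest earlier work is that of Bell and Rogalski \cite{BR14}. They showed that a division algebra without free subalgebras over an uncountable field of characteristic zero is algebraic, on one side, over the centralizer of each element. They also settled Makar-Limanov's conjecture for the fractions of finitely generated domains of Gelfand--Kirillov dimension less than $3$ over an uncountable algebraically closed field.

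Now let $D$ be a division ring with center $k$ and an involution $\ast$. The elements fixed by $\ast$ are called \emph{symmetric}, and $\ast$ is \emph{of the first kind} if all elements of $k$ are symmetric. Ferreira, Fornaroli and Gon\c{c}alves \cite{FFG16} proposed the following.

\begin{conjecture}\label{conj}
Suppose that $\ast$ is of the first kind, that $D$ is a finitely generated division $k$-algebra, and that $[D:k]=\infty$. Then some pair of symmetric elements of $D$ freely generates a free $k$-algebra.
\end{conjecture}

Free algebras with symmetric generators have so far been found one family at a time: for orderable groups, for enveloping algebras, for the Heisenberg group and for the Weyl algebra \cite{FGS13,FGS15,FFG16,jS18}. Our main result assumes nothing about how $D$ or $\ast$ is constructed. Throughout, the characteristic is different from $2$ and subfields are commutative. We say that a division $F$-algebra has \emph{finite transcendence degree} over $F$ if each of its subfields containing $F$ does.

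\begin{theorem}\label{th:main}
Let $F$ be an uncountable field which is algebraically closed, real closed or local, such as $\CC$, $\R$ or $\Q_p$. Then Conjecture~\ref{conj} holds for every division $F$-algebra $D$ of finite transcendence degree over $F$. Moreover, the two symmetric elements can be chosen so that, with their inverses, they generate the group $k$-algebra of a free group of rank $2$.
\end{theorem}

A domain $A$ of finite Gelfand--Kirillov dimension is an Ore domain, and that dimension bounds the transcendence degree of every subfield of its division ring of fractions (Zhang \cite{Z98}). So Theorem~\ref{th:main} proves the conjecture for the fractions of every such $F$-algebra $A$, noetherian or not.

The theorem leaves no exception for division rings algebraic over their center, although that center may be a function field in any number of variables. We must therefore solve the Kurosh problem in this setting, and it is the involution that makes this possible. Say that a field $k$ has \emph{property \textup{(U)}} if, for some $N$, every quadratic form in more than $N$ variables over every finite extension of $k(\sqrt{-1})$ is isotropic. Number fields have this property. So do all fields of finite transcendence degree over an algebraically closed, real closed, finite or local field (see Section~\ref{sec:kurosh}).

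\begin{theorem}\label{th:kurosh}
Let $D$ be a division ring with an involution of the first kind, whose center $k$ has property \textup{(U)}. If the symmetric elements of $D$ are algebraic over $k$, then $[D:k]<\infty$.
\end{theorem}

Here $k$ may be countable and $D$ need not be finitely generated. The case of a finite field $k$ is due to Herstein and Montgomery \cite{HM71}. Theorem~\ref{th:main} will follow by combining Theorem~\ref{th:kurosh} with the next result, in which the involution may be of either kind.

\begin{theorem}\label{th:dich}
Let $D$ be a division ring with an involution and with uncountable center $k$. Suppose that $D$ is finitely generated as a division $k$-algebra, has finite transcendence degree over $k$, and is not algebraic over $k$. Then $D$ contains the group $k$-algebra of a free group on two symmetric generators.
\end{theorem}

\section{Free symmetric subalgebras and centralizers}

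This section carries the strategy of \cite{BR14} over to symmetric elements. One adjoins indeterminates and shows that the absence of free subalgebras forces algebraicity over centralizers.

Let $\Delta$ be a division ring. Indeterminates are always central, and are fixed by the involution when there is one. For $\s=(s_1,\dots,s_r)$, we write $\Delta(\s)$ for the division ring of fractions of $\Delta[\s]$. The centralizer of $a\in\Delta$ is denoted by $C_\Delta(a)$; one has $C_{\Delta(\s)}(a)=C_\Delta(a)(\s)$ by \cite[Section~2]{BR14}. An element is \emph{left algebraic} over a division subring $E$ if its powers are left linearly dependent over $E$. A \emph{free pair} is a pair which freely generates a free algebra over the prime field. By \cite[Lemma~1]{MM91}, it then does so over every central subfield.

The specialization argument below comes from \cite{BR14}, and the third assertion is a symmetric form of a theorem in \cite{GS96}.

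\begin{lemma}\label{le:spec}
Let $\Delta$ be a division ring with an involution, and let $\Lambda$ be an uncountable $\ast$-stable central subfield.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta(\s)$ contains a free symmetric pair, then so does $\Delta$.\label{sp1}
\item If the symmetric elements of $\Delta$ are algebraic over $\Lambda$, then those of $\Delta(\s)$ are algebraic over $\Lambda(\s)$.\label{sp2}
\item If $\Delta$ contains a free symmetric pair, then it contains the group $\Lambda$-algebra of a free group on two symmetric generators.\label{sp3}
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we need only one indeterminate $s$. There are uncountably many symmetric $\alpha\in\Lambda$. For each of them, evaluation at $\alpha$ is a homomorphism, compatible with $\ast$, from the $(s-\alpha)$-adic valuation ring of $\Delta(s)$ onto $\Delta$.

Suppose that $q^{-1}p_1,\dots,q^{-1}p_n$, with $q,p_i\in\Delta[s]$, are linearly independent over $\Lambda(s)$. The coordinates of the $p_i$ in a $\Lambda$-basis of $\Delta$ form a matrix over $\Lambda[s]$ with a nonzero minor of order $n$. So, for all but finitely many $\alpha$, the values of these fractions are defined and linearly independent over $\Lambda$. Consequently every countable $\Lambda(s)$-independent set specializes, for some $\alpha$, to a $\Lambda$-independent set. Applied to the words in a free pair, this gives \ref{sp1}. Applied to the powers of a transcendental element, it gives \ref{sp2}.

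For \ref{sp3}, let $u,v$ be a free symmetric pair. It suffices to see that the reduced group words in $1+su$ and $1+sv$ are independent over $\Lambda(s)$. Expand a relation $\sum_i s^if_i(1+su,1+sv)=0$, with $f_i$ in the free group algebra, in $\Lambda\langle u,v\rangle[[s]]$. The terms whose degree in $s$ exceeds their degree in $u,v$ by $i$ make up the Magnus expansion of $f_i$. That expansion is injective on the free group algebra \cite{F53}, so every $f_i$ is zero.
\end{proof}

The next criterion is a case of \cite[Theorem~2.2]{FFG16}, which builds on \cite{BR12}. We include the short proof.

\begin{lemma}\label{le:crit}
Let $a\in\Delta$, $E=C_\Delta(a)$ and $\delta(x)=ax-xa$. If the classes of $\alpha_0,\alpha_1$ in $\Delta/\delta(\Delta)$ are left linearly independent over $E$, then $\alpha_0(t-a)^{-1}$ and $\alpha_1(t-a)^{-1}$ form a free pair in $\Delta(t)$.
\end{lemma}

\begin{proof}
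Put $X=t-a$, so that $X\beta=\beta X-\delta(\beta)$ for $\beta\in\Delta$. For a word $w=i_1\cdots i_r$ in $0$ and $1$, possibly empty, let
$$V_w=X^{-1}\alpha_{i_1}X^{-1}\cdots\alpha_{i_r}X^{-1}.$$
The words in our pair are the elements $XV_w$. It is therefore enough to prove that the $V_w$ are left independent over $\Delta$ modulo $\Delta[t]$.

Take a nontrivial relation $\sum\beta_wV_w\in\Delta[t]$ whose greatest word length $r$ is minimal and which, subject to this, involves the fewest words of length $r$. Then $r\geq1$, and we may assume that $\beta_{w_0}=1$ for some $w_0$ of length $r$. Left multiplication by $X$ gives a relation with coefficients
$$\gamma_w=\beta_{0w}\alpha_0+\beta_{1w}\alpha_1-\delta(\beta_w).$$
Since $\gamma_{w_0}=0$, minimality forces all $\gamma_w$ to vanish. Thus $\beta_w\in E$ whenever $w$ has length $r$. If $w$ is $w_0$ with its first letter removed, the equation $\gamma_w=0$ now contradicts the hypothesis.
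\end{proof}

\begin{lemma}\label{le:swap}
Let $a,b,c\in\Delta$. If $c,ac,a^2c,\dots$ are right linearly dependent over $C_\Delta(b)$, then $c,cb,cb^2,\dots$ are left linearly dependent over $C_\Delta(a)$.
\end{lemma}

\begin{proof}
For some $n\geq 1$, the row $u=(c,ac,\dots,a^{n-1}c)$ satisfies $au=uA$ with $A\in M_n(C_\Delta(b))$. The set $\mathcal S=\{v\in\Delta^n: av=vA\}$ is a left $C_\Delta(a)$-space which contains all the $ub^i$. A relation $\sum d_iv_i=0$, with $d_i\in\Delta$ and $v_i\in\mathcal S$, implies $\sum(ad_i-d_ia)v_i=0$. Taking a shortest relation with one coefficient equal to $1$, we see that elements of $\mathcal S$ which are left dependent over $\Delta$ are already so over $C_\Delta(a)$. Hence the $ub^i$ are left dependent over $C_\Delta(a)$, and so are their first entries.
\end{proof}

\begin{theorem}\label{th:cent}
Let $a,b$ be symmetric elements of a division ring $\Delta$ with an involution. If $b$ is not left algebraic over $C_\Delta(a)$, then $\Delta(\lambda,s,t)$ contains a free symmetric pair.
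\end{theorem}

\begin{proof}
Put $\Delta_1=\Delta(\lambda)$, $E=C_{\Delta_1}(a)=C_\Delta(a)(\lambda)$, $b_1=b$, $b_2=b+\lambda$ and $F_j=C_{\Delta_1}(b_j)$. Clearing denominators and comparing coefficients shows that $b_1$ is not left algebraic over $E$. Since $\lambda\in E$, neither is $b_2$. The two elements have different degrees in $\lambda$, so they are not conjugate in $\Delta_1$.

Let $R=\Delta_1[s]$, $\Delta_2=\Delta_1(s)$, $\eta_j=(s-b_j)^{-1}$ and $\delta(x)=ax-xa$. We claim that $\eta_1,\eta_2$ are left independent over $E(s)$ modulo $\delta(\Delta_2)$. Otherwise
$$e_1\eta_1+e_2\eta_2=\delta(\xi)$$
for some $\xi\in\Delta_2$ and $e_j=\sum_ie_{ji}s^i\in E[s]$, not both zero. The argument being the same for either index, assume that $e_1\neq0$. Put $c_j=\sum_ie_{ji}b_j^i$, so that $e_j\eta_j\equiv c_j\eta_j$ modulo $R$.

A left dependence over $E$ among the $c_1b_1^i$ would make $b_1$ left algebraic over $E$, because $E[s]$ is a domain. By Lemma~\ref{le:swap}, the $a^ic_1$ are right independent over $F_1$. The same lemma shows that the $a^i$ are right independent over $F_1$. On applying $\ast$, they are also left independent over $F_1$.

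We now work in the right $R$-module $\Delta_2/R$, denoting classes by bars. Since $\bar\eta_js=\bar\eta_jb_j$, the module $S_j=\bar\eta_jR=\bar\eta_j\Delta_1$ is simple. A homomorphism $S_i\to S_j$ sends $\bar\eta_i$ to $\bar\eta_jd$, where $b_jd=db_i$. So $S_1\not\cong S_2$, and the endomorphisms of $S_1$ are the left multiplications by elements of $F_1$. For each $n\geq1$,
\begin{equation}\label{eq:tel}
a^n\bar\xi-\bar\xi a^n=\theta_1+\theta_2,\qquad\text{where}\quad\theta_j=\sum_{i=0}^{n-1}a^ic_j\bar\eta_ja^{n-1-i}.
\end{equation}
Each $\theta_j$ lies in a sum of copies of $S_j$, so $(\theta_1+\theta_2)R$ contains $\theta_1R$.

The map $S_1^n\to\Delta_2/R$ given by $(m_i)\mapsto\sum a^ic_1m_i$ is injective. Indeed, a simple submodule of $S_1^n$ is generated by some $(d_i\bar\eta_1)$ with $d_i\in F_1$ not all zero, and $\sum a^ic_1d_i\neq0$. Also, the element $(\bar\eta_1a^{n-1-i})$ generates $S_1^n$, since a nonzero homomorphism $(m_i)\mapsto\sum d_im_i$ to $S_1$ sends it to $\bar\eta_1\sum d_ia^{n-1-i}\neq0$. Hence $\theta_1R$ has length $n$. But $\bar\xi R$ has finite length, and the left side of \eqref{eq:tel} generates a module of at most twice that length. This is absurd for large $n$, and the claim follows.

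As $4\eta_1=(\eta_1+1)^2-(\eta_1-1)^2$, there is a symmetric $\alpha\in\Delta_2$ with $\alpha^2\notin\delta(\Delta_2)$. By the claim, there is $\beta\in\{\eta_1,\eta_2\}$ such that $\alpha^2,\beta$ are left independent over $E(s)$ modulo $\delta(\Delta_2)$. With $X=t-a$, Lemma~\ref{le:crit} gives the free pair $g_0=\alpha^2X^{-1}$, $g_1=\beta X^{-1}$. Then $g_0,g_0g_1$ is a free pair too, and so is the pair of symmetric elements
\[
\alpha^{-1}g_0\alpha=\alpha X^{-1}\alpha,\qquad\alpha^{-1}g_0g_1\alpha=\alpha X^{-1}\beta X^{-1}\alpha.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:den}
Let $D$ be a division ring with an involution, of finite transcendence degree over its uncountable center $k$. If $D$ contains no free symmetric pair, then it has a subfield $K_0=k(a_1,\dots,a_d)$ such that, for every finite tuple $\s$ of indeterminates,
\begin{equation}\label{eq:den}
D(\s)=\{e^{-1}p : 0\neq e\in K_0[\s],\ p\in D[\s]\}.
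\end{equation}
\end{corollary}

\begin{proof}
A maximal set of commuting symmetric elements which are algebraically independent over $k$ is finite. Call it $\{a_1,\dots,a_d\}$, and let $C_j$ be the centralizer of $a_1,\dots,a_j$. This gives a chain of $\ast$-stable division rings
$$D=C_0\supseteq C_1\supseteq\dots\supseteq C_d\supseteq C_{d+1}:=K_0.$$
By maximality, the symmetric elements of $C_d$ are algebraic over its central subfield $K_0$.

Let $1\leq j\leq d+1$ and $0\neq q\in C_{j-1}[\s]$. The symmetric element $b=q^\ast q$ is left algebraic over $C_j(\s)$. For $j\leq d$ this follows from Lemma~\ref{le:spec}\ref{sp1} and Theorem~\ref{th:cent}, applied to $a_j$ and $b$ in $C_{j-1}(\s)$. For $j=d+1$ it follows from Lemma~\ref{le:spec}\ref{sp2}. After clearing denominators and cancelling a power of $b$, we have $\sum e_ib^i=0$ with $e_i\in C_j[\s]$ and $e_0\neq0$. Thus $e_0\in C_{j-1}[\s]q$.

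Descending the chain, we find that every nonzero $q\in D[\s]$ has a nonzero left multiple in $K_0[\s]$. This proves \eqref{eq:den}.
\end{proof}

\section{Division rings with commutative denominators}

Our aim here is the following result, which involves no involution.

\begin{theorem}\label{th:alg}
Let $D$ be finitely generated as a division algebra over its center $k$. If some subfield $K_0=k(a_1,\dots,a_d)$ satisfies \eqref{eq:den} for all $\s$, then $D$ is algebraic over $k$.
\end{theorem}

These hypotheses are in force until the theorem is proved. We shall decompose a $D$-module into generalized eigenspaces for $K_0$, and show that only finitely many eigenvalues occur.

\begin{lemma}\label{le:lf}
For $L\in M_n(D(\s))$ and a row $v\in D(\s)^n$, the rows $v,vL,vL^2,\dots$ span a finite dimensional left $K_0(\s)$-space.
\end{lemma}

\begin{proof}
By \eqref{eq:den}, there is a nonzero $e=\sum e_iT^i\in K_0[\s][T]$ such that the row $q=ev(T-L)^{-1}$ has entries in $D[\s,T]$. Substituting $L$ for $T$, on the right, in $ev=q(T-L)$ gives $\sum e_ivL^i=0$.
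\end{proof}

In particular, $D$ is left algebraic over $K_0$, so every subring containing $K_0$ is a division ring. Hence $D$ is generated as a ring by $K_0$ and finitely many nonzero elements $c_1,\dots,c_m$. Next, let $K_1=k(z_1,\dots,z_l)$ be a subfield and let $c\in D$. Repeated use of the lemma shows that $K_0c\,k[z_1,\dots,z_l]$ has finite left dimension over $K_0$. Nonzero elements of $k[z_1,\dots,z_l]$ act injectively, hence bijectively, on the right of this space. So
\begin{equation}\label{eq:fin}
K_0cK_1\text{ has finite left dimension over }K_0.
\end{equation}

Let $C=C_D(K_0)$ and let $K$ be the center of $C$. Then $K_0\subseteq K=C_D(C)$. Fix an algebraic closure $\Omega$ of $K$, and put
$$H=\Omega\otimes_KD.$$
This $\Omega$-space carries commuting actions of $D$ on the right and of $C$ on the left, both through the second factor.

\emph{No proper nonzero subspace of $H$ is stable under both actions.} To see this, take a shortest nonzero element $h=\sum\omega_i\otimes x_i$ of a stable subspace, normalized so that $x_1=1$. For $c\in C$, the element $ch-hc$ is shorter, hence zero. Thus every $x_i$ lies in $K$, so $h\in\Omega\otimes1$, and $h$ generates $H$.

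Let $K_1$ be a finitely generated extension of $K_0$ inside $K$. By \eqref{eq:fin}, the right action of $K_1$ on $H$ is locally finite. So $H=\bigoplus_\varphi H_\varphi$, where $\varphi$ runs over the $k$-embeddings $K_1\to\Omega$, and right multiplication by $z\in K_1$ acts on $H_\varphi$ as $\varphi(z)$ plus a locally nilpotent operator. Each $H_\varphi$ is stable under the left action of $C$. Call $\varphi$ a \emph{weight} if $H_\varphi\neq0$. Say that $c\in D$ \emph{links} $\varphi$ to $\psi$ if $H_\varphi c$ has nonzero projection on $H_\psi$.

\begin{lemma}\label{le:link}
Let $\varphi,\psi$ be weights of $K_1$.
\begin{enumerate}[label=(\roman*)]
\item Some element of $D$ links $\varphi$ to $\psi$.\label{l1}
\item If $c$ links $\varphi$ to $\psi$ and $\sum x_icy_i=0$, with $x_i,y_i\in K_1$, then $\sum\varphi(x_i)\psi(y_i)=0$.\label{l2}
\item If $\varphi$ and $\psi$ agree on $K_0$, then $\varphi=\psi$.\label{l3}
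\end{enumerate}
\end{lemma}

\begin{proof}
The span of $H_\varphi D$ is stable under both actions, so it equals $H$. This gives \ref{l1}.

For \ref{l2}, let $\pi$ be the projection on $H_\psi$. Choose a finite dimensional $K_1$-stable subspace $U\subseteq H_\varphi$ on which $\theta(h)=\pi(hc)$ is not identically zero. The ring $\Gamma=K_1\otimes_kK_1$ acts on $\Hom_\Omega(U,H_\psi)$ by $((x\otimes y)\theta')(h)=\theta'(hx)y$. The element $\sum x_i\otimes y_i$ kills $\theta$, and it acts as $\sum\varphi(x_i)\psi(y_i)$ plus a locally nilpotent operator. So this scalar is zero.

For \ref{l3}, let $\Gamma$ act on $D$ by two-sided multiplication, and let $c$ link $\varphi$ to $\psi$. The module $\Gamma c$ has finite length, by \eqref{eq:fin}. By \ref{l2}, its annihilator lies in the prime ideal $\mathfrak p=\ker(\varphi\otimes\psi\colon\Gamma\to\Omega)$. Therefore $\mathfrak p$ is the annihilator of some nonzero $c'\in\Gamma c$. Since $\mathfrak p$ contains $z\otimes1-1\otimes z$ for all $z\in K_0$, we have $c'\in C$. Then $c'$ commutes with $K_1$, so $\mathfrak p$ contains $z\otimes1-1\otimes z$ for all $z\in K_1$.
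\end{proof}

By \ref{l3}, the decomposition of $H$ does not depend on $K_1$. From now on we regard weights as embeddings $K\to\Omega$. They are determined by their values on $a_1,\dots,a_d$, and Lemma~\ref{le:link} holds with $K$ in place of $K_1$. For indeterminates $x=(x_1,\dots,x_d)$ we abbreviate $\sum x_ja_j$ to $x\cdot a$, and likewise for other $d$-tuples.

\begin{lemma}\label{le:mat}
There exist $n\geq1$, matrices $A_1,\dots,A_d\in M_n(K)$ and $u\in GL_n(D)$ such that
\begin{itemize}
\item $u^{-1}A_ju=a_jI$ for all $j$, and
\item if one of $c_1,\dots,c_m$ links $\varphi$ to $\psi$, then $x\cdot\psi(a)$ is a root of the polynomial $\det(T-x\cdot\varphi(A))$.
\end{itemize}
\end{lemma}

\begin{proof}
The left $K$-space $M=\sum_iKc_iK_0$ is finite dimensional, by \eqref{eq:fin}. Regard it as a module over $K[T_1,\dots,T_d]$, with $T_j$ acting as right multiplication by $a_j$. Write its socle as a direct sum of simple modules, choose a $K$-basis of each, and assemble these bases into a column $\mu\in D^n$. Define block diagonal matrices $A_j\in M_n(K)$ by $\mu a_j=A_j\mu$.

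To find $u$ we may treat one block at a time, and so assume that $K^n$ has no proper nonzero subspace stable under all the $A_j$. For $c\in C$, the column $v=c\mu$ satisfies $A_jv=va_j$. The right $D$-span $W$ of these columns is stable under left multiplication by $C$ and by the $A_j$. If $w$ belongs to the reduced echelon basis of $W$ and $c\in C$, then $cw-wc\in W$ vanishes in every pivot position, and so is zero. Thus $w\in K^n$. It follows that $W\cap K^n$ is nonzero and stable under the $A_j$, whence $W=D^n$. So $n$ of the columns $c\mu$ form an invertible matrix $u$, and $A_ju=ua_j$.

Now expand $\det\bigl(\sum_jx_j(T_jI-A_j)\bigr)$ as a polynomial in $x$, and let $q\in K[T_1,\dots,T_d]$ be one of its coefficients. By the Cayley--Hamilton theorem, $q$ kills the socle of $M$. Over a commutative ring, every composition factor of a module of finite length occurs in its socle. So a power of $q$ kills every $c_i$. If some $c_i$ links $\varphi$ to $\psi$, Lemma~\ref{le:link}\ref{l2} gives $\varphi(q)(\psi(a))=0$. This proves the second assertion.
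\end{proof}

The next lemma is the heart of the argument. We join $x\cdot A$ to its conjugate $(x\cdot a)I$ by a rational path, and follow one irreducible factor of a characteristic polynomial along it.

\begin{lemma}\label{le:finite}
There are only finitely many weights.
\end{lemma}

\begin{proof}
Let $\s$ consist of an indeterminate $\tau$, two $d$-tuples $x,y$, and the entries of a generic $n\times n$ matrix $Y$. Let $S$ be the ring obtained from $\Omega[\tau]$ by inverting the polynomials which vanish neither at $0$ nor at $1$. Put $O=S[x,y,Y]$. This is a noetherian factorial domain with field of fractions $\Phi=\Omega(\s)$.

Matrices act on rows from the right. By Lemma~\ref{le:lf}, $H^n$ is a union of finite dimensional $u$-stable subspaces. On each of them the determinant of $g=(1-\tau)I+\tau u$ is a unit of $S$. So $g$ is invertible on $H^n\otimes_\Omega O$, and on that module we have the operator
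$$L=Y+(y\cdot a)I+g^{-1}(x\cdot A)g.$$
By \eqref{eq:den}, $D(\s)=K(\s)\otimes_KD$, and hence $H^n\otimes_\Omega\Phi=\Phi\otimes_{K(\s)}D(\s)^n$. Lemma~\ref{le:lf} shows that $L$ is locally finite on this space. Choose a nonzero finite dimensional $L$-stable subspace $W$ on which the characteristic polynomial $f\in\Phi[T]$ of $L$ is irreducible. The $O$-module $W\cap(H^n\otimes O)$ is finitely generated, is $L$-stable and spans $W$. So $L|_W$ is integral over $O$, and $f\in O[T]$.

We claim that, \emph{under any $\Omega$-algebra homomorphism from $O$ to an algebraically closed field $\Omega'$, every root of the image of $f$ is an eigenvalue of the induced operator on $H^n\otimes\Omega'$.} Indeed, such a root determines a homomorphism from the domain $O'=O[T]/(f)$ to $\Omega'$, with kernel $\mathfrak q$, say. Over the field of fractions of $O'$, the operator $T-L$ kills a nonzero vector. Choose a valuation ring of that field dominating $O'_{\mathfrak q}$. Scale the vector so that its coordinates, in an $\Omega$-basis of $H^n$, lie in the valuation ring and one of them is a unit. Reduction shows that $T-L$ is not injective over the residue field. Injectivity is unaffected by field extension, so $T-L$ is not injective over the field of fractions of $O'/\mathfrak q$, nor over $\Omega'$. This proves the claim.

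If $B$ is a matrix over $K[x,y,Y]$, the weight decomposition shows that each eigenvalue of right multiplication by $B$ is an eigenvalue of $\varphi(B)$ for some weight $\varphi$. Put
\begin{align*}
P_\varphi&=\det\bigl(T-Y-(y\cdot\varphi(a))I-x\cdot\varphi(A)\bigr),\\
Q_\varphi(y)&=\det\bigl(T-Y-(y\cdot\varphi(a))I\bigr).
\end{align*}
These polynomials are monic in $T$. They are absolutely irreducible, since a linear change of variables turns each into the generic determinant. We apply the claim to four specializations.

At $\tau=0$ the operator is $Y+(y\cdot a)I+x\cdot A$. At $\tau=1$ it is $Y+((x+y)\cdot a)I$, by Lemma~\ref{le:mat}. So there are weights $\varphi_i,\psi_i$, not necessarily distinct, with
\begin{equation}\label{eq:ends}
f|_{\tau=0}=\prod_{i=1}^rP_{\varphi_i},\qquad f|_{\tau=1}=\prod_{i=1}^rQ_{\psi_i}(x+y),
\end{equation}
where $r=(\deg f)/n\geq1$.

At $x=0$ the operator is $Y+(y\cdot a)I$. So $f|_{x=0}$ is a product of polynomials $Q_\varphi(y)$, and does not involve $\tau$. By \eqref{eq:ends}, $\prod Q_{\varphi_i}(y)=\prod Q_{\psi_i}(y)$. After renumbering, $\varphi_i(a)=\psi_i(a)$, and hence $\varphi_i=\psi_i$, for all $i$.

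At $y=0$, $Y=0$ the operator is conjugate to $x\cdot A$, so its eigenvalues are algebraic over $\Omega(x)$. The coefficients of $f|_{y=0,Y=0}$ are thus elements of $\Omega(\tau,x)$ which are algebraic over $\Omega(x)$, and they do not involve $\tau$. Now \eqref{eq:ends} yields
$$\prod_{i=1}^r\det\bigl(T-x\cdot\varphi_i(A)\bigr)=\prod_{i=1}^r\bigl(T-x\cdot\varphi_i(a)\bigr)^n.$$

By this identity and Lemma~\ref{le:mat}, the elements $c_1,\dots,c_m$ link weights in $\{\varphi_1,\dots,\varphi_r\}$ only to weights in the same set. So $\sum_iH_{\varphi_i}$ is stable under the right action of these elements and of $K_0$, hence of $D$. It is also stable under the left action of $C$. Therefore it equals $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Let $b\in K_0$, and let $\mathcal Z$ be the finite set of values $\psi(b)$, as $\psi$ runs over the weights. The inclusion $K\to\Omega$ is the weight of $1\otimes1$, so $b\in\mathcal Z$. The $K$-automorphisms of $\Omega$ act on $H$, commuting with $D$, and so permute $\mathcal Z$. Hence
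$$h=\prod_{\zeta\in\mathcal Z}(T-\zeta)^q$$
lies in $K[T]$, where $q=1$ in characteristic zero and $q$ is a suitable power of the characteristic otherwise.

Let $T$ act as right multiplication by $b$. Then $h$ is locally nilpotent on $H$. So for each $c\in D$, some power $\sum z_iT^i$ of $h$ satisfies $\sum z_icb^i=0$. By Lemma~\ref{le:link}\ref{l1} and \ref{l2}, $\varphi(h)$ vanishes on $\mathcal Z$ for every weight $\varphi$. Like $h$, the polynomial $\varphi(h)$ has $|\mathcal Z|$ distinct roots, each of multiplicity $q$. Thus $\varphi(h)=h$.

It follows that, for each coefficient $z$ of $h$, right multiplication by $z$ has $z$ as its only eigenvalue on $H$. This means that the derivation $\partial(c)=cz-zc$ of $D$ is locally nilpotent. In characteristic zero, the function $\nu(c)=\max\{i:\partial^ic\neq0\}$ satisfies $\nu(cc')=\nu(c)+\nu(c')$, by the Leibniz rule. So it vanishes on invertible elements, and $z\in k$. In characteristic $p$, the map $\partial^{p^l}$ is the commutator with $z^{p^l}$. For large $l$ it kills $K_0$ and $c_1,\dots,c_m$, so $z^{p^l}\in k$.

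In either case a power of $h$ lies in $k[T]$, and $b$ is algebraic over $k$. Thus $[K_0:k]<\infty$. Since $D$ is left algebraic over $K_0$, it is algebraic over $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dich}}
If $D$ had no free symmetric pair, it would be algebraic over $k$, by Corollary~\ref{cor:den} and Theorem~\ref{th:alg}. So it has one, and Lemma~\ref{le:spec}\ref{sp3} provides the free group algebra. \qed

\section{Algebraic division rings with an involution}\label{sec:kurosh}

We use two classical facts about an arbitrary division ring $D$ with center $k$ (see \cite[(15.4), (16.8)]{L01}). First, if $B$ is a finite dimensional $k$-subalgebra, then $D$ has finite dimension over $C_D(B)$, and $C_D(C_D(B))=B$. Second, algebraic elements with the same minimal polynomial over $k$ are conjugate.

Building a quaternion algebra from a skew element is a familiar device in the finite dimensional theory. In infinite dimension it can be repeated indefinitely.

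\begin{proposition}\label{prop:quat}
Let $D$ be a division ring of infinite dimension over its center $k$, with an involution of the first kind whose symmetric elements are algebraic over $k$. Then, for every $n\geq0$, there is a $\ast$-stable division subalgebra $B_n$ such that
\begin{itemize}
\item the center $L_n$ of $B_n$ is finite over $k$ and consists of symmetric elements, and
\item $B_n$ is a tensor product of $n$ quaternion algebras over $L_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with $B_0=k$, and suppose that $B_n$ has been found. The division ring $D_n=C_D(B_n)$ is $\ast$-stable, and its center is $D_n\cap B_n=L_n$. Since $D$ is finite dimensional over $D_n$, we have $D_n\neq L_n$. So $D_n$ is not commutative, $\ast$ is not the identity on it, and it contains some $x\neq0$ with $x^\ast=-x$.

As $x^2$ is symmetric, $x$ is algebraic over $L_n$. As $\ast$ fixes $L_n$, the elements $x$ and $-x$ have the same minimal polynomial over $L_n$. Hence $yx=-xy$ for some nonzero $y\in D_n$. Then also $y^\ast x=-xy^\ast$. Replacing $y$ by a nonzero one of $y+y^\ast$ and $y-y^\ast$, we may assume that $y^\ast=\pm y$.

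The elements $x^2$ and $y^2$ are symmetric, and commute with $x$, $y$ and $B_n$. So $L_{n+1}=L_n(x^2,y^2)$ is a field of symmetric elements, finite over $k$. The $\ast$-stable algebra $B_{n+1}$ generated by $B_n$, $x$ and $y$ is a homomorphic image of
$$(B_n\otimes_{L_n}L_{n+1})\otimes_{L_{n+1}}(x^2,y^2)_{L_{n+1}},$$
where the last factor is a quaternion algebra. This tensor product is central simple over $L_{n+1}$, so it is isomorphic to $B_{n+1}$. Finally, $B_{n+1}$ is a finite dimensional domain, and so a division algebra.
\end{proof}

\subsection{Proof of Theorem~\ref{th:kurosh}}
Let $N$ be as in property (U), and suppose that $[D:k]=\infty$. Choose $n$ with $2n>N+2$, and take $B=B_n$ and $L=L_n$ from Proposition~\ref{prop:quat}. Let $x_i,y_i$ be standard generators of the $i$th quaternion factor, and put $w_i=x_iy_i$. The $2n$ elements
$$w_1\cdots w_{i-1}x_i,\qquad w_1\cdots w_{i-1}y_i\qquad(1\leq i\leq n)$$
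generate $B$ over $L$, anticommute in pairs, and have nonzero squares in $L$. So $B$ is the Clifford algebra of a nondegenerate quadratic form of dimension $2n$ over $L$.

Over $L'=L(\sqrt{-1})$ this form splits off two hyperbolic planes, because $2n-2>N$. Hence $B\otimes_LL'$ contains their Clifford algebra $M_4(L')$. It is then a direct sum of four nonzero left ideals. This is impossible, as it has left dimension at most $2$ over the division ring $B$. \qed

\medskip

We now justify the examples of property (U) given in the introduction. For number fields one may take $N=4$, by the Hasse--Minkowski theorem. Algebraically closed fields, finite fields and local fields of positive characteristic are $C_0$, $C_1$ and $C_2$, respectively. An extension of transcendence degree $m$ of a $C_i$ field is $C_{i+m}$, so $N=2^{i+m}$ serves for it (see \cite{G69}). The real closed case follows, since adjoining $\sqrt{-1}$ makes the ground field algebraically closed. Finally, Leep \cite{Le13} proved that every quadratic form in more than $2^{m+2}$ variables over a finitely generated extension of $\Q_p$ of transcendence degree $m$ is isotropic. Finite generation can be dropped, because a form has only finitely many coefficients.

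\subsection{Proof of Theorem~\ref{th:main}}
The center $k$ of $D$ has finite transcendence degree over $F$. So it is uncountable and has property (U). Since $[D:k]=\infty$, Theorem~\ref{th:kurosh} shows that $D$ is not algebraic over $k$. As $D$ has finite transcendence degree over $k$, Theorem~\ref{th:dich} applies. \qed

\begin{remark}
Theorem~\ref{th:kurosh} needs both the involution and some condition on $k$. Over $\Q$ or $\CC(s,t)$, the tensor product of infinitely many central division algebras of distinct prime degrees is an algebraic division algebra of infinite dimension. Over $\CC(s_1,t_1,s_2,t_2,\dots)$ the same is true of the tensor product of the quaternion algebras $(s_i,t_i)$, and this one has an involution of the first kind.

Neither example is finitely generated. Our arguments do not decide the Kurosh problem over an arbitrary uncountable center, nor Conjecture~\ref{conj} for countable centers or in the presence of subfields of infinite transcendence degree.
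\end{remark}

\end{document}
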